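\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Prect}{\mathcal{P}_{\mathrm{rect}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\ret}{\mathsf{return}}

\title{Computing Min-Sum Motions of a Constant Number of Squares\\
in a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k$ unit squares translating in a polygonal domain with $n$ vertices,
we determine whether a collision-free motion of minimum total length can be
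computed in polynomial time for every fixed $k$. If the domain is rectilinear
and lengths are measured in the $L_1$ metric, then $n^{O(k^2)}$ time suffices.
If either assumption is dropped, the problem is NP-hard for a fixed number of
squares: under the $L_1$ metric once edges of slope $\pm1$ are allowed, and
under the Euclidean metric even in rectilinear domains. Previously, exact
polynomial-time algorithms among obstacles were known only for $k\le2$, and
hardness only for unbounded $k$. The algorithm rests on a cell decomposition on
which the $L_1$ length is linear, and the lower bounds on a mechanical adder
built from squares.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calP$ be a closed polygonal domain with $n$ vertices, possibly with
holes. A \emph{robot} is an axis-parallel square of side length $1$, and its
position is its center. A \emph{configuration}
$\bp=(p_1,\ldots,p_k)\in\Real^{2k}$ of $k$ robots is \emph{free} if the robots
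lie in $\calP$ and have pairwise disjoint interiors. Given free configurations
$\bs$ and $\bt$, a \emph{plan} is a continuous path of free configurations from
$\bs$ to $\bt$. Its \emph{cost} is the sum of the lengths of the paths of the
$k$ robots, and the \emph{min-sum problem} asks for a plan of least cost. The
problem has an $L_1$ version and a Euclidean version, according to how length
is measured.

When $k$ is part of the input, it is PSPACE-hard even to decide whether a plan
exists~\cite{SH16}; see also~\cite{HD05,HSS84}. When $k$ is fixed, existence
can be decided in polynomial time~\cite{SS83}. It has remained open whether the
same is true of finding an optimal plan.

For two robots, Agarwal, Halperin, Sharir, and Steiger~\cite{AHSS24} gave a
fully polynomial-time approximation scheme (FPTAS) for the Euclidean version.
They noted that neither an exact polynomial-time algorithm nor NP-hardness is
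known, and Abrahamsen and Halperin~\cite{AH24} raise the same question in the
first of their ten problems. For any constant $k$, Agarwal, Holmgren, and
Steiger~\cite{AHS25} obtained a bicriteria approximation, and Bandyapadhyay et
al.~\cite{BLSX26} recently obtained an FPTAS.

Exact algorithms are known for the $L_1$ version in two cases. Agarwal et
al.~\cite{ABHSS25} solved it for two robots in a rectilinear domain in
$O(n^4\log n)$ time. De Berg et al.~\cite{BGKRW26}, building
on~\cite{EKP25,KP24}, solved it in $2^{2^{O(k\log k)}}n$ time when the domain
is convex. To our knowledge, no exact polynomial-time algorithm among obstacles
was known for any $k\ge3$, and the min-sum problem was not known to be NP-hard
for any constant $k$.

We answer the question of polynomial solvability for all fixed $k$ under both
metrics, in rectilinear and in general domains (Theorems~\ref{thm:alg}
and~\ref{thm:hard}):
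\begin{center}
\begin{tabular}{l|ll}
 & rectilinear domains & general domains\\ \hline
$L_1$ & $n^{O(k^2)}$ time for every fixed $k$ & NP-hard for every fixed $k\ge378$\\
Euclidean & NP-hard for every fixed $k\ge378$ & NP-hard for every fixed $k\ge378$
\end{tabular}
\end{center}
Thus the setting of~\cite{ABHSS25} stays tractable for any constant number of
robots, and, unless $\mathrm{P}=\mathrm{NP}$, both of its restrictions are
needed for this. The lower bounds also show that the approximation schemes for
constant $k$ cannot be made exact. We have not tried to minimize the number
$378$. Our results do not decide the three hard settings for smaller $k$; in
particular, the two-robot question of~\cite{AH24,AHSS24} remains open.

The difficulty in the rectilinear case is described in~\cite{ABHSS25}. Pushing
one robot's path onto a grid line can push a second robot one unit off the
grid, and this effect may cascade. For two robots the cascade is stopped there
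by rerouting a plan in which only one robot moves at a time. With more robots,
simultaneous motion may be unavoidable~\cite{AHS25}.

Our algorithm starts instead from the idea with which Bae et
al.~\cite{BKMOPW15} compute the $L_1$ geodesic diameter. They cut the domain by
axis-parallel lines, so that path lengths become linear functions on products
of cells and shortest paths can be moved onto cell vertices. We apply this to
products of $k$ cells and move all breakpoints of a plan at once. The cascade
is allowed to happen, because its length is at most proportional to the number
of cells, which is polynomial.

This argument works because robots in a rectilinear domain can only shift a
coordinate by an integer. A robot that slides along a sloped wall converts a
horizontal push into a vertical one, and can add an arbitrary number on the
way. From this we build a machine with a constant number of parts that
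accumulates subset sums. In the Euclidean metric the sloped walls can then be
removed, since a taut path is straight without their help. Using blocks to
transmit signals is standard for unbounded $k$~\cite{HD05,SH16}, and storing
exponentially many alternatives in a real coordinate goes back to Canny and
Reif~\cite{CR87}. We reduce from \textsc{Partition}, as is done
in~\cite{ABHSS25} for the makespan of two robots. There the objective itself
balances two sums; here the contacts between robots must do so.

\subsection{Preliminaries}
\label{sec:pre}

Plans are parameterized by a time $\tau\in[0,1]$. The number $k$ is a constant,
and $O(\cdot)$ may hide factors that depend on it. A path is \emph{monotone} if
each of its two coordinates is nondecreasing or nonincreasing. We use two
elementary facts.

\begin{fact}\label{fact:l1}
The $L_1$ length of a path from $p$ to $q$ is at least $\|p-q\|_1$, with
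equality if and only if the path is monotone. If a coordinate has net increase
$a$ and at some time is $b$ below one of its earlier values, then the Euclidean
length of the path is at least $a+2b$.
\end{fact}

\begin{fact}\label{fact:l2}
Let $\ell=\|p-q\|_2$. A path from $p$ to $q$ of Euclidean length at most
$\ell+\gamma$ stays within distance $\sqrt{2\ell\gamma+\gamma^2}$ of the
segment $\overline{pq}$.
\end{fact}

The second fact holds because a point $x$ at distance $e$ from $\overline{pq}$
satisfies $\|p-x\|_2+\|x-q\|_2\ge\sqrt{\ell^2+e^2}$.

Section~\ref{sec:alg} gives the cell decomposition and the algorithm.
Section~\ref{sec:machine} constructs the machine and analyzes it without
reference to a metric. Section~\ref{sec:hard} derives the two lower bounds from
that analysis.

\section{The Cell Decomposition and the Rectilinear Algorithm}
\label{sec:alg}

Throughout this section, $\calP$ is rectilinear and lengths are $L_1$ lengths.

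Let $\calF$ be the compact set of positions at which a single robot lies in
$\calP$. Let $B$ consist of the coordinates of $\bs$ and $\bt$ and of the
numbers $a\pm\frac12$, where $a$ ranges over the coordinates of the vertices of
$\calP$. Consider the arrangement of the lines $x=b$ and $y=b$ for $b\in B$.
The closure of $\Real^2\setminus\calP$ is a union of possibly unbounded
rectangles whose sides lie on lines through vertices of $\calP$. A position is
outside $\calF$ exactly when it is interior to one of these rectangles enlarged
by $\frac12$ on every side. Hence every relatively open face of the arrangement
is contained in $\calF$ or disjoint from it. We call the closures of the faces
contained in $\calF$ \emph{cells}. There are $O(n^2)$ cells, each a rectangle,
a segment, or a point.

A \emph{chamber} is a set of configurations obtained by prescribing a cell for
each robot $p_i=(x_i,y_i)$ and, for each pair $i<j$, one of the inequalities
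\[
x_i-x_j\ge1,\qquad x_j-x_i\ge1,\qquad y_i-y_j\ge1,\qquad y_j-y_i\ge1 .
\]
Chambers are compact and convex, and their union is the set of free
configurations. Let $N=O(n^{2k})$ be the number of such prescriptions.

A \emph{route} with $l$ steps is a sequence
$\bs=\bp^0,\bp^1,\ldots,\bp^l=\bt$ in which any two consecutive configurations
share a chamber. By convexity, linear interpolation turns a route into a plan
of cost $\sum_j\|\bp^j-\bp^{j-1}\|_1$. The following shortcutting argument is
standard; it is used for convex domains in~\cite{BGKRW26}.

\begin{lemma}\label{lem:route}
For every plan there is a route with at most $N$ steps and no greater cost.
\end{lemma}
\begin{proof}
Let $\pi$ be the plan and put $\tau_0=0$. Suppose that $\tau_{j-1}<1$. Since
there are finitely many chambers and they are closed, some chamber $C_j$
contains both $\pi(\tau_{j-1})$ and $\pi(\tau)$ for some $\tau>\tau_{j-1}$. Let
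$\tau_j$ be the last time at which $\pi$ is in $C_j$. These times increase
strictly, so the chambers $C_j$ are distinct, and $\tau_l=1$ for some $l\le N$.
The configurations $\pi(\tau_j)$ form a route, whose cost is at most that of
$\pi$ by Fact~\ref{fact:l1}.
\end{proof}

In~\cite{BGKRW26} a linear program is now solved for every sequence of
chambers. Among obstacles there can be exponentially many such sequences. The
next lemma shows that all of these programs have optimal solutions on one
common grid. Define
\[
\Gamma=\{\,b+j \;:\; b\in B,\ j\in\Int,\ |j|\le 2k(N+1)\,\}.
\]

\begin{lemma}\label{lem:grid}
For every plan there is a route of no greater cost whose configurations all lie
in $\Gamma^{2k}$.
\end{lemma}
\begin{proof}
Take the route of Lemma~\ref{lem:route}, with chambers $C_1,\ldots,C_l$, and
regard its $2k(l+1)$ coordinates as variables. Require that $\bp^0=\bs$, that
$\bp^l=\bt$, and that $\bp^{j-1},\bp^j\in C_j$ for all $j$. For every step and
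every coordinate, require also that the change be nonnegative if it is
nonnegative in the given route, and nonpositive otherwise.

These constraints define a nonempty bounded polytope of routes, on which the
cost is linear. Take a vertex of minimum cost. Each constraint either compares
one variable with an element of $B$, or has the form $z-z'\ge0$ or $z-z'\ge1$.
Join two variables by an edge if a constraint between them is tight at the
vertex. Every component of this graph contains a variable whose value is in
$B$. Otherwise, all variables of the component could be shifted together by a
small amount in either direction, which is impossible at a vertex. Values
differ by $0$ or $1$ along an edge, and a component has at most $2k(N+1)$
variables. So all values lie in $\Gamma$.
\end{proof}

\subsection{Computing an Optimal Plan}

We build the graph whose vertices are the free configurations in $\Gamma^{2k}$.
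Two of them are adjacent if they share a chamber, and the edge is weighted by
their $L_1$ distance. Every path from $\bs$ to $\bt$ in this graph is a route.
By Lemma~\ref{lem:grid}, a shortest such path is an optimal plan, and there is
no plan if there is no such path. Since $|\Gamma|=O(n^{2k+1})$, the graph has
$O(n^{2k(2k+1)})$ vertices. We find its edges by testing every pair of vertices
against every chamber, and then run Dijkstra's algorithm. Only additions,
subtractions, and comparisons are applied to the coordinates, so for rational
input the time is also polynomial in the bit model. This proves our first
result.

\begin{theorem}\label{thm:alg}
For every fixed $k$, the $L_1$ min-sum problem for $k$ robots in a rectilinear
domain with $n$ vertices can be solved in $n^{O(k^2)}$ time.
\end{theorem}

\section{Building an Adder from Squares}
\label{sec:machine}

In \textsc{Partition} we are given positive integers $w_1\ge\cdots\ge w_m$ with
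even sum $2W$, and must decide whether they can be split into two parts of sum
$W$ each. This problem is NP-complete~\cite{Karp72}. We first describe an
abstract network for such an instance, then realize it by robots, and finally
show how to read a partition from a plan.

\subsection{The Network}

Put $\Delta=3W+2$ and $Z=m\Delta+W$. The network has two \emph{accumulators},
one for each part, and a \emph{clock} that drives them through $m$ rounds.
Accumulator $r\in\{1,2\}$ has two nondecreasing variables $u_r$ and $v_r$. In
round $i$, the clock first forces $v_r\ge u_r$ for both $r$, and
$v_r\ge u_r+w_i$ for at least one $r$. It then forces $u_r\ge v_r+\Delta$ for
both $r$. Both $u_r$ can end at $Z$ only if the weights were split evenly.

A \emph{ramp} is a continuous piecewise linear function on $\Real$ whose slopes
are $0$ or $1$. Ramps are nondecreasing and $1$-Lipschitz. Besides
translations, we need three of them. Let
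\[
J_i=[(i-1)\Delta-1,\ (i-1)\Delta+W+1]\qquad(1\le i\le m).
\]
Consecutive intervals are $2W$ apart. Let $g$ be the ramp with $g(0)=w_1$ that
has slope $1$ except on an interval of length $w_i-w_{i+1}$ directly after
$J_i$, for each $i<m$. Then $g(z)=z+w_i$ on $J_i$. Let $\zeta$ be the function
of period $4$ that is linear between consecutive integers and takes the values
$0,1,0,-1$ at $0,1,2,3$. Then $f^{\pm}(z)=(z\pm\zeta(z))/2$ are ramps, and
$f^+-f^-=\zeta$.

The network is a directed subgraph of the integer grid, with edges of unit
length (see Fig.~\ref{fig:network}). It does not depend on the instance.
\begin{itemize}
\item Accumulator $r$, with $b=3r-2$, is the boundary of
$[0,8]\times[b,b+1]$, directed clockwise, together with the \emph{branch}
$(3,b+1)\to(3,b+2)\to(7,b+2)\to(7,b+1)$. Its edges are \emph{data edges}.
\item The clock is the boundary of $[-1,6]\times[0,7]$, directed
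counterclockwise, together with the segments $(x,0)\to(x,7)$ for
$x\in\{1,2,4,5\}$. Its edges are \emph{clock edges}. For $x\in\{1,2,4,5,6\}$,
the upward segment at $x$ is \emph{column $x$}.
\end{itemize}
Wherever the clock meets an accumulator, a column crosses a horizontal path of
data edges. Six of these nodes are \emph{switches}:
\[
\ret_r=(r,\,b+1),\qquad \cpy_r=(3+r,\,b+1),\qquad \add_r=(6,\,b+2).
\]
At every switch the data edges point right and the clock edges point up. A
\emph{turn} is a node with an incoming edge and a perpendicular outgoing edge
of the same kind, data or clock. Every turn has degree two or three and has
exactly one such pair of edges.

\begin{figure}[t]
\centering
\begin{minipage}{0.62\linewidth}
\begin{verbatim}
7   +---<---+---+-------+---+---+
    |       |   |       |   |   |
6   |       |   |   g---x---x---A---+
    |       |   |   |   |   |   |   |
5   |   +---x---R-u-+---x---C---x---+-v-+
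    |   |   |   |       |   |   |       |
4   |   +---x---x---<---x---x---x-------+
    |       |   |       |   |   |
3   c       |   |   g---x---x---A---+
    |       |   |   |   |   |   |   |
2   |   +---R---x-u-+---C---x---x---+-v-+
    |   |   |   |       |   |   |       |
1   |   +---x---x---<---x---x---x-------+
    |       |   |       |   |   |
0   +--->---+---+-------+---+---+
   -1   0   1   2   3   4   5   6   7   8
\end{verbatim}
\end{minipage}
\caption{The network. \texttt{R}, \texttt{C}, and \texttt{A} are the return,
copy, and add switches, \texttt{x} is an ordinary crossing, and \texttt{+} and
\texttt{g} are turns. The variables $u_r$, $v_r$, and $c$ are read at the marked
places.}
\label{fig:network}
\end{figure}

A \emph{state} assigns values $u_r,v_r\in[0,Z]$, $c\in[0,4m]$, and
$c'\in[0,2m]$. In the \emph{initial} state all six values are $0$, and in the
\emph{final} state all are maximal. A state puts a \emph{signal} on every edge.
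\begin{itemize}
\item In accumulator $r$, the signal is $u_r$ from $\ret_r$ to $\cpy_r$ and on
the first edge of the branch. It is $g(u_r)$ from $(3,b+2)$ to $\add_r$. It is
$v_r$ from $\cpy_r$ and from $\add_r$ to $(8,b+1)$, and $v_r+\Delta$ from there
around to $\ret_r$.
\item On columns $4$, $5$, and $6$, the signal is $f^+(c)$ below the switches
and $f^-(c)$ above them, and it is $c'$ between the two switches of column $6$.
On columns $1$ and $2$, it is $f^-(c)$ below the switch and $f^+(c)$ above it.
All other clock edges carry $c$.
\end{itemize}

A switch \emph{passes the data} if its outgoing data signal is at least its
incoming one, and it \emph{passes the clock} if the same holds for its clock
signals. A state is \emph{legal} if every switch passes at least one of the
two. Explicitly, the conditions are as follows.
\[
\begin{array}{llcl}
\cpy_r: & v_r\ge u_r &\text{or}& \zeta(c)\le0,\\
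\add_1: & v_1\ge g(u_1) &\text{or}& c'\ge f^+(c),\\
\add_2: & v_2\ge g(u_2) &\text{or}& f^-(c)\ge c',\\
\ret_r: & u_r\ge v_r+\Delta &\text{or}& \zeta(c)\ge0.
\end{array}
\]

\begin{lemma}\label{lem:run}
If a partition exists, then there is a polygonal path of legal states from the
initial to the final state along which no variable decreases.
\end{lemma}
\begin{proof}
When $c$ is an even integer and $c'=c/2$, every switch passes the clock, so the
$u_r$ and $v_r$ may change freely. At the start of round $i$ we maintain that
$c=4i-4$, $c'=c/2$, and $v_r\le u_r$, and that $u_r$ equals $(i-1)\Delta$ plus
the weight that part $r$ receives from $w_1,\ldots,w_{i-1}$. In particular,
$u_r\in J_i$. The round has four steps.
\begin{enumerate}
\item Raise $v_r$ to $g(u_r)=u_r+w_i$ if $w_i$ belongs to part $r$, and to
$u_r$ otherwise.
\item Raise $c$ to $4i-2$. Keep $c'=f^-(c)$ if $w_i$ belongs to part $1$, and
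$c'=f^+(c)$ otherwise. Both copy switches and the add switch of that part pass
the data. The other add switch passes the clock, and so do the return switches,
since $\zeta(c)\ge0$.
\item Raise each $u_r$ to $v_r+\Delta$.
\item Raise $c$ to $4i$, keeping $c'=f^+(c)$. The return switches pass the
data, and all others pass the clock, since $\zeta(c)\le0$.
\end{enumerate}
After round $m$ we have $u_1=u_2=Z$, and we finish by raising $v_1$ and $v_2$
to $Z$.
\end{proof}

\subsection{The Robots}

Every robot has a \emph{home} position, from which it will move only slightly.
We put a \emph{node robot} at $4p$ for each node $p$. For each edge from $p$ to
$p+d$, with $d^\perp$ a unit vector perpendicular to $d$, we put three robots
at
\[
4p+d\pm\tfrac12d^\perp,\qquad 4p+2d,\qquad 4p+3d\pm\tfrac12d^\perp .
\]
The first and the third each touch a node robot along half a side. Each thereby
covers one corner of that node robot, and its sign decides which corner. We
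choose the signs separately at each node so that the following hold.
\begin{itemize}
\item No corner is covered twice.
\item At a turn from direction $d$ to direction $d'$, the corner
$4p+(d-d')/2$ is not covered. If the turn has degree two, then the opposite
corner is not covered either.
\end{itemize}
At a turn of degree two, cover the corners $4p\pm(d+d')/2$. Elsewhere, let all
neighbors cover the clockwise ends of their sides, or let all cover the
counterclockwise ends. At a turn of degree three, the corner to be spared is an
end of the side without a neighbor, so one of these two choices spares it.

Finally, at each switch $p$ we replace the first robots of the two outgoing
edges by a single robot at $4p+(1,1)$, called the \emph{partner} of the node
robot. We move the middle robots of these two edges to $4p+(2,\frac14)$ and
$4p+(\frac14,2)$.

Each edge now carries a sequence of robots that ends with the node robot of its
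head. The sequence starts with the node robot of its tail, or with the partner
if the tail is a switch. Neighbors in such a sequence are called
\emph{consecutive}. The network has $48$ data edges, $56$ clock edges, and $72$
nodes, so the number of robots is
\[
k=72+3\cdot104-6=378 .
\]

\begin{lemma}\label{lem:homes}
The homes of consecutive robots on an edge of direction $d$ differ by
$d+\theta d^\perp$, where $|\theta|\in\{\frac14,\frac12,\frac34\}$. Any other
two homes, except those of a node robot and its partner, are at
$L_\infty$ distance at least $\frac32$.
\end{lemma}
\begin{proof}
The first statement is immediate from the coordinates. So is the second for a
partner: only its node robot and its two successors are closer to it than $2$.
Every other robot is within $\frac12$ of its scaled edge. Two nonconsecutive
such robots are therefore at least $2$ apart if they lie on one edge, on
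collinear edges, or on edges without a common node. Now consider robots
interior to two perpendicular edges with a common node. If one of them is at
least $2$ from that node along its edge, their distance is at least $\frac32$.
Otherwise both touch the node robot. They cover different corners, so their
distance is $\frac32$.
\end{proof}

Put $\rho=1/100$. We measure data signals in the unit $\lambda=\rho/(2Z)$, and
clock signals in a unit $\mu$ with $0<\mu\le\lambda$, to be chosen later. The
\emph{displacement} of a robot is its position minus its home. Its
\emph{advance} on an edge that carries it is the component of its displacement
in the direction of that edge, measured in the unit of the edge.

The \emph{placement} of a state is the configuration in which every advance
equals the signal of its edge, and every component of a displacement not
prescribed by this rule is $0$. It is well defined, because collinear edges at
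a node carry the same signal unless the node is a switch. All signals lie in
$[0,2Z]$, so all displacements lie in $[-\rho,\rho]^2$. Let $\bs$ and $\bt$ be
the placements of the initial and the final state.

\subsection{The Obstacles}

The domain $\calP$ is a large rectangle with two kinds of small holes.

\paragraph*{Pins.}
All home squares have their corners in $\frac14\Int^2$. By
Lemma~\ref{lem:homes}, each side of a home square has an end piece of length
$\frac14$ whose relative interior touches no other home square. Opposite the
midpoint of one such piece, at distance $\rho$ outside the side, we place an
axis-parallel square hole of side $\rho$. Every robot thus has four
\emph{pins}.

\paragraph*{Guards.}
Consider the node robot of a turn from $d$ to $d'$, and write $\xi$ and $\eta$
for its advances in these two directions. Its \emph{track} $T$ is the set of
points $(\xi,\eta)$ that occur in placements of states. The track is a monotone
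polygonal curve from the initial to the final position of the robot. It is part
of a graph $\eta=f(\xi)$ for a ramp $f$, except at the top ends of the columns,
where it is part of a graph $\xi=f(\eta)$. Put
\[
T^{\uparrow}=T+\{(\xi,\eta):\xi\le0\le\eta\},\qquad
T^{\downarrow}=T+\{(\xi,\eta):\eta\le0\le\xi\}.
\]
Draw $T^\uparrow$ with axes $d$ and $d'$, in the unit of the turn, with the
origin at the uncovered corner $4p+(d-d')/2$. The points within
$L_\infty$ distance $2\rho$ of this corner that are not in $T^\uparrow$ form a
simple polygon. We make it a hole, called a \emph{guard}. The two turns at
$(3,b+2)$, where $f=g$, get a second guard, defined in the same way from
$T^\downarrow$ at the opposite corner.

Each pin lies within $2\rho$ of the midpoint of an edge of the grid
$\frac14\Int^2$, and each guard lies within $2\rho$ of a vertex of that grid.
These reference points are distinct, so they are at least $\frac18$ apart. Each
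is also at least $\frac18$ from every home square other than that of its own
robot. Hence the holes are pairwise disjoint, and a robot displaced by at most
$\rho$ can meet only its own holes. The domain has $O(1)$ holes and $O(m)$
vertices, and each of its edges is axis-parallel or has slope $\pm1$.

In an arbitrary configuration, we say that a switch passes the data (or the
clock) if the data (or clock) advance of the partner is at least that of the
node robot. For placements this agrees with the earlier definition.

\begin{lemma}\label{lem:free}
A continuous motion that starts at $\bs$ consists of free configurations if and
only if the following hold at all times.
\begin{enumerate}
\item[(a)] Every displacement lies in $[-\rho,\rho]^2$.
\item[(b)] Of two consecutive robots on an edge, the later has at least the
advance of the earlier.
\item[(c)] Every switch passes the data or the clock.
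\item[(d)] At every turn $(\xi,\eta)\in T^\uparrow$, and also
$(\xi,\eta)\in T^\downarrow$ if there is a second guard.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, then by continuity some displacement has $L_\infty$ norm strictly
between $\rho$ and $2\rho$ at some time, and that robot overlaps one of its
pins.

Now assume (a). Then no pin is overlapped. By Lemma~\ref{lem:homes}, only
consecutive robots and the two robots of a switch can collide. Consecutive
robots are less than $1$ apart across their edge. They are therefore
interior-disjoint exactly when they are at least $1$ apart along it, which
is~(b). The homes of the two robots of a switch differ by $(1,1)$, so these
robots are interior-disjoint exactly when (c) holds. Finally, near its first
guard, a robot with advances $(\xi,\eta)$ occupies the quadrant
$\{(\xi',\eta'):\xi'\le\xi,\ \eta'\ge\eta\}$. This quadrant avoids the interior
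of the guard exactly when $(\xi,\eta)\in T^\uparrow$. The second guard is
symmetric.
\end{proof}

The placement of a legal state satisfies (a)--(d), and so is free by the second
half of this proof. In particular, $\bs$ and $\bt$ are free. Every signal is a
nondecreasing function of one variable, so Lemma~\ref{lem:run} gives the
following.

\begin{lemma}\label{lem:yes}
If a partition exists, then there is a plan in $\calP$ in which every robot
moves along a monotone path, and the node robot of every turn moves along its
track.
\end{lemma}

\subsection{Reading a Partition from a Plan}

For the Euclidean metric we need a converse that tolerates small errors. In an
arbitrary configuration, let $u_r$ and $v_r$ be the advances of the middle
robots of the edges $(2,b+1)\to(3,b+1)$ and $(7,b+1)\to(8,b+1)$, respectively.
Let $c$ be the advance of the node robot of $(-1,3)$.

A turn has \emph{error at most $\varepsilon$} if
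$\eta\ge f(\xi)-\varepsilon$, or, at the top end of a column, if
$f(\eta)\ge\xi-\varepsilon$. Since $f$ is nondecreasing,
$(\xi,\eta)\in T^\uparrow$ implies error at most $0$.

Put $\delta=1/(6m)$. A continuous motion from $\bs$ to $\bt$ is
\emph{accurate} if at all times
\begin{enumerate}
\item[(A1)] conditions (b) and (c) of Lemma~\ref{lem:free} hold;
\item[(A2)] clock turns have error at most $\frac15$, and data turns have error
at most $\delta/4$;
\item[(A3)] none of $u_1,v_1,u_2,v_2$ is more than $\delta$ below one of its
earlier values.
\end{enumerate}

\begin{lemma}\label{lem:no}
If there is an accurate motion, then a partition exists.
\end{lemma}
\begin{proof}
We chain the inequalities (b) and (A2) along directed paths of the network.
Since ramps are nondecreasing and $1$-Lipschitz, errors at most add up. A path
incurs an error only where it changes direction.

\paragraph*{The clock.}
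Let $\varphi$ and $\psi$ be the ramps at the bottom and at the top of a column.
The directed cycle from $(-1,3)$ through this column changes direction four
times. So, if all switches on the column pass the clock, then
$\psi(c)\ge\varphi(c)-\frac45$. Whenever $\varphi(c)-\psi(c)=1$, some switch on
the column therefore fails to pass the clock, and by (c) it passes the data.

The value $c$ moves continuously from $0$ to $4m$. Let $\tau_i$ and $\tau_i'$
be the first times at which it equals $4i-3$ and $4i-1$, and put
$\tau_{m+1}=1$. Then $\tau_i<\tau_i'<\tau_{i+1}$. At time $\tau_i$ we have
$\zeta(c)=1$. Columns $4$, $5$, and $6$ then show that both copy switches and
at least one add switch pass the data. We assign $w_i$ to a part $r$ for which
$\add_r$ does so. At time $\tau_i'$ we have $\zeta(c)=-1$, and columns $1$
and~$2$ show that both return switches pass the data.

\paragraph*{The accumulators.}
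The directed path from the robot of $u_r$ to the robot of $v_r$ through
$\cpy_r$ is straight. The path through $\add_r$ changes direction four times,
as does the path back through $\ret_r$. Each of the three paths contains only
the named switch. When that switch passes the data, we obtain, respectively,
\[
v_r\ge u_r,\qquad v_r\ge g(u_r)-\delta,\qquad u_r\ge v_r+\Delta-\delta .
\]
Fix $r$, and write $U_i=u_r(\tau_i)$ and $V_i=v_r(\tau_i)$. We have
$U_1\ge-\delta$ by (A3), and $U_{m+1}=Z$. Using (A3) twice more gives
\begin{equation}\label{eq:round}
U_{i+1}\ \ge\ u_r(\tau_i')-\delta\ \ge\ v_r(\tau_i')+\Delta-2\delta
\ \ge\ V_i+\Delta-3\delta .
\end{equation}
As $V_i\ge U_i$, it follows that $U_{i+1}\ge U_i+\Delta-3\delta$. Summing
forward from $U_1$ and backward from $U_{m+1}$, we get, for $1\le i\le m$,
\[
(i-1)\Delta-3m\delta\ \le\ U_i\ \le\ (i-1)\Delta+W+3m\delta .
\]
So $U_i\in J_i$. If $w_i$ was assigned to part $r$, then
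$V_i\ge g(U_i)-\delta=U_i+w_i-\delta$.

Let $W_r$ be the total weight assigned to part $r$. Summing \eqref{eq:round}
over all rounds yields
\[
m\Delta+W=U_{m+1}\ \ge\ -\delta+m\Delta+W_r-4m\delta .
\]
Hence $W_r\le W+\frac56$, and $W_r\le W$ by integrality. This holds for both
parts, and $W_1+W_2=2W$, so $W_1=W_2=W$.
\end{proof}

\section{Hardness Results}
\label{sec:hard}

It remains to choose, for each metric, a budget that admits the plan of
Lemma~\ref{lem:yes} and forces every plan within it to be accurate.

\subsection{The $L_1$ Metric}

Here we use the domain $\calP$ itself, with $\mu=\lambda$.

\begin{lemma}\label{lem:l1}
There is a plan in $\calP$ of $L_1$ cost at most $\|\bs-\bt\|_1$ if and only if
a partition exists.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:l1}, a plan meets this budget exactly when all robots move
along monotone paths. Lemma~\ref{lem:yes} provides such a plan if a partition
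exists. Conversely, such a plan satisfies (A3), and it satisfies (A1) and (A2)
by Lemma~\ref{lem:free}. So Lemma~\ref{lem:no} applies.
\end{proof}

\subsection{The Euclidean Metric}

We now remove the sloped edges. Bae et al.~\cite{BKMOPW15} replace sloped
boundary pieces by staircases because this does not affect $L_1$ distances. We
use the opposite property of the Euclidean metric: a short path still follows
the slope after the wall has been cut back to a staircase.

All sloped edges of $\calP$ belong to guards. At clock turns, we subdivide each
sloped edge into pieces of width $\frac15$ in clock units. The vertices of
clock tracks have integer coordinates in $[0,4m]$, so this gives $O(m)$ pieces.
At data turns, each sloped edge is a single piece. For every piece, we cut off
from its guard the right triangle that has the piece as its hypotenuse and has
axis-parallel legs. The result is a rectilinear domain $\Prect\supseteq\calP$
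with $O(m)$ vertices. Lemma~\ref{lem:free} holds for $\Prect$ with the same
proof, once $T$ is replaced in (d) by the staircase of the respective guard.

Put
\[
\gamma=\frac{\delta^2}{320Z},\qquad \mu=\frac{\gamma\lambda}{16mk}.
\]
We assign a length $\ell_j$ to each robot $j$, measured in the plane. For the
node robot of a data turn, $\ell_j$ is the Euclidean length of its track. For
any other robot on a data edge, it is the distance between its initial and
final positions in the direction of that edge. For the remaining robots,
$\ell_j=0$. The sum $L=\sum_j\ell_j$ has the form $a+a'\sqrt2$ with rational
$a$ and $a'$. We can therefore compute in polynomial time a rational number $K$
with
\[
L+\tfrac12\gamma\lambda\ \le\ K\ \le\ L+\gamma\lambda .
\]

\begin{lemma}\label{lem:vertices}
In every plan in $\Prect$, the node robot of each data turn visits the vertices
of its track in order. Consequently, every robot $j$ travels a Euclidean length
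of at least $\ell_j$.
\end{lemma}
\begin{proof}
Except at the two turns with a second guard, the track of a data turn is a
single segment, and there is nothing to prove. Consider one of those two turns,
and let $q$ be a vertex of its track. Both staircases are monotone and pass
through $q$. In the $(\xi,\eta)$-plane, the first guard thus excludes the open
lower right quadrant at $q$, and the second excludes the open upper left
quadrant. The two remaining closed quadrants meet only in $q$. The lower left
one contains all earlier vertices of the track, and the upper right one
contains the target. So, after visiting the preceding vertex, the robot must
pass through $q$.
\end{proof}

\begin{lemma}\label{lem:l2}
There is a plan in $\Prect$ of Euclidean cost at most $K$ if and only if a
partition exists.
\end{lemma}
\begin{proof}
Suppose that a partition exists. The plan of Lemma~\ref{lem:yes} is also a plan
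in $\Prect$. In it, the node robot $j$ of a data turn travels exactly $\ell_j$.
Any other robot $j$ travels at most $\ell_j$ plus its movement in the
directions of its clock edges, which is at most $8m\mu$. The cost is therefore
at most $L+8mk\mu=L+\frac12\gamma\lambda\le K$.

Conversely, consider a plan of cost at most $K$. By Lemma~\ref{lem:vertices},
each robot $j$ travels at most $\ell_j+\gamma\lambda$. We show that the plan is
accurate. Condition (A1) holds by Lemma~\ref{lem:free}.

At a clock turn, every point of the staircase is at most $\frac15$ below a
point of the track. Hence $(\xi,\eta+\frac15)\in T^\uparrow$, and the error is
at most $\frac15$.

At a data turn, split the path of the node robot at the visits given by
Lemma~\ref{lem:vertices}, and measure lengths in the unit $\lambda$. Each part
joins the ends of a track edge of length at most $2Z$, and is longer than that
edge by at most $\gamma$. By Fact~\ref{fact:l2}, the robot stays within
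distance
\[
\sqrt{4Z\gamma+\gamma^2}\ \le\ \sqrt{5Z\gamma}\ =\ \delta/8
\]
of its track. Since $f$ is $1$-Lipschitz, the error is at most $\delta/4$. This
proves (A2).

Finally, the robots that define $u_r$ and $v_r$ have net advance $Z$ and travel
at most $Z+\gamma$ in the unit $\lambda$. By Fact~\ref{fact:l1}, their advances
never drop by more than $\gamma/2\le\delta$. This proves (A3), and
Lemma~\ref{lem:no} yields a partition.
\end{proof}

Our lower bounds are collected in the following theorem.

\begin{theorem}\label{thm:hard}
For every fixed $k\ge378$, deciding whether $k$ robots have a plan of cost at
most a given rational number is NP-hard in each of the following settings, even
if the domain has a constant number of holes:
\begin{enumerate}
\item[(i)] the $L_1$ metric, in domains whose edges are axis-parallel or have
slope $\pm1$;
\item[(ii)] the Euclidean metric, in rectilinear domains.
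\end{enumerate}
\end{theorem}
\begin{proof}
The domains $\calP$ and $\Prect$ have $O(m)$ vertices and $O(1)$ holes. Their
coordinates, the configurations $\bs$ and $\bt$, and the budgets are rational
and can be computed in time polynomial in $m$ and $\log W$. For $k=378$, the
two statements therefore follow from Lemmas~\ref{lem:l1} and~\ref{lem:l2}. For
larger $k$, enlarge the outer rectangle and add robots far from the machine,
each with its target equal to its start. This does not change the optimal cost.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

The min-sum problem for any fixed number of unit squares is solvable in
polynomial time under the $L_1$ metric in rectilinear domains. Allowing
diagonal edges, or passing to the Euclidean metric, makes it NP-hard for a
fixed number of squares. The smallest number for which hardness sets in is not
determined here, and two squares remain the most interesting case. We also do
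not know whether the exponent $O(k^2)$ in Theorem~\ref{thm:alg} can be lowered
to $O(k)$.

\end{document}
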